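\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\begin{frontmatter}

\title{Uniformly accurate methods of arbitrary order for the Maxwell--Dirac system in the nonrelativistic limit regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct fully discrete methods of arbitrary order for the Maxwell--Dirac system in $\R^3$ whose error and cost do not depend on the parameter $0<\eps\le1$, the scaled inverse speed of light. For small $\eps$ the solution varies on the three time scales $\eps^2$, $\eps$ and $1$. The middle scale carries a continuum of frequencies, and radiation spreads over distances $O(1/\eps)$. We prove that for smooth localized data, with no preparation, the solution is nevertheless approximated to any order, on a graded time mesh independent of $\eps$, by a fixed number of harmonics of the rest frequency with polynomial amplitudes. From this we derive, for every $p\ge1$, an explicit exponential wave integrator with error $O(N^{-p}+h^m+L^{-\mu})$ for the spinor and the electromagnetic field, uniformly in $\eps$. Here $N$ is the number of steps, $h$ is the mesh size, $L$ is the size of the computational box, and $m,\mu$ are limited only by smoothness and decay. Each step uses a fixed number of fast Fourier transforms, and there is no CFL or non-resonance condition. For data of Schwartz type we also prove the uniform bounds on the exact solution that the analysis needs. An accuracy $\delta$ then costs $O(\delta^{-\eta})$ operations for every $\eta>0$, whatever the speed of light.
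\end{abstract}

\begin{keyword}
Maxwell--Dirac system \sep nonrelativistic limit regime \sep uniform accuracy \sep exponential wave integrator \sep graded mesh \sep Huygens' principle
\end{keyword}
\end{frontmatter}

\section{Introduction}

The Maxwell--Dirac system is the classical field theory behind quantum electrodynamics. It describes spin-$1/2$ particles that move in an electromagnetic field and also generate this field through their charge and current. In the Lorenz gauge and the nonrelativistic scaling it reads \cite{BL,HJMSZ}
\begin{equation}\label{MD}
\begin{split}
&i\partial_t\Psi=H\Psi+\Bigl[(V+V^\ex)I_4-\sum_{j=1}^3(A_j+A_j^\ex)\alpha_j\Bigr]\Psi,
\qquad H=-\frac{i}{\eps}\sum_{j=1}^3\alpha_j\partial_j+\frac1{\eps^2}\beta,\\
&(\eps^2\partial_t^2-\Delta)V=|\Psi|^2,\qquad
(\eps^2\partial_t^2-\Delta)A_j=\Psi^*\alpha_j\Psi,\qquad x\in\R^3,\quad t>0.
\end{split}
\end{equation}
Here $\Psi(t,x)\in\mathbb C^4$ is the spinor, $V$ and $\mathbf A=(A_1,A_2,A_3)$ are the real self-consistent potentials, and $V^\ex,\mathbf A^\ex$ are given real potentials. The parameter $0<\eps\le1$ is the ratio of a typical particle speed to the speed of light. The Dirac matrices $\alpha_1,\alpha_2,\alpha_3$ and $\beta={\rm diag}(1,1,-1,-1)$ are Hermitian, anticommute pairwise, and have square $I_4$. The fields are $\mathbf E=-\nabla V-\eps\partial_t\mathbf A$ and $\mathbf B=\nabla\times\mathbf A$, and the mass $\|\Psi(t)\|_{L^2}^2$ is conserved.

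It is convenient to collect potentials and sources in the matrices
\[
G=VI_4-\sum_jA_j\alpha_j,\qquad
Q(\Psi,\Phi)=(\Psi^*\Phi)I_4-\sum_j(\Psi^*\alpha_j\Phi)\alpha_j,\qquad Q(\Psi)=Q(\Psi,\Psi),
\]
and to define $G^\ex$ in the same way as $G$. The Cauchy problem becomes
\begin{equation}\label{MDG}
i\partial_t\Psi=H\Psi+(G+G^\ex)\Psi,\qquad(\eps^2\partial_t^2-\Delta)G=Q(\Psi),\qquad
(\Psi,G,\eps\partial_tG)|_{t=0}=(\Psi_0,G_0,G_1).
\end{equation}
Physical data satisfy the Lorenz condition and Gauss's law. We never use these constraints, but we do allow the Coulomb tail that Gauss's law forces on $G_0$. The free Dirac and Maxwell equations have the dispersion relations
\begin{equation}
\omega=\pm\frac1{\eps^2}\sqrt{1+\eps^2|\xi|^2}=\pm\Bigl(\frac1{\eps^2}+\frac{|\xi|^2}2+\cdots\Bigr)
\qquad\hbox{and}\qquad\omega=\pm\frac{|\xi|}{\eps}.
\end{equation}
Thus three time scales, $\eps^2$, $\eps$ and $1$, are present when $\eps\ll1$.

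For the Dirac equation with given, slowly varying potentials the middle scale is absent, and the numerical theory is well developed. Bao, Cai, Jia and Tang \cite{BCJT} found that finite difference methods need time steps $O(\eps^3)$, whereas an exponential wave integrator (EWI) and time splitting need $O(\eps^2)$. This raised the question of uniformly accurate (UA) methods, whose error does not depend on $\eps$ at all. A first order multiscale integrator was given in \cite{MTI}, second order two-scale schemes for the nonlinear Dirac equation in \cite{LMZ}, and nested Picard integrators, which extend to any order, in \cite{CW}. Without magnetic potential, Strang splitting has uniform order $1/2$, and $3/2$ for non-resonant steps \cite{BCY}. Related constructions for other equations are in \cite{BFS,CLMV,MO}. Recently, fourth order UA schemes were proposed for the coupling of the Dirac equation to a massive Klein--Gordon field \cite{WLW}. All these methods use the periodicity of the fast dynamics in the single variable $t/\eps^2$.

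Much less is known for (\ref{MD}). Its convergence to a Schr\"odinger--Poisson system was proved in \cite{BMS,MN}. Splitting schemes on a periodic box were introduced in \cite{BL,HJMSZ}, and uniform convergence was observed numerically in \cite{HJMSZ}. The closest earlier work is Kr\"amer's thesis \cite{Kr}, which builds on \cite{KS,BFS}. It contains asymptotic schemes, accurate for small $\eps$, and a UA scheme of first order. UA schemes of low order for Zakharov-type systems, which also have fast outgoing waves, are in \cite{BS,SZ}. We know of no proof of a uniform order above one for (\ref{MD}), and of no uniform estimate that includes the truncation of $\R^3$.

The massless field creates three obstacles. First, its frequencies $|\xi|/\eps$ fill a half-line, so the fast dynamics is not periodic. Iterating Duhamel's formula produces multilinear Fourier multipliers that do not factor and are not directly accessible to the fast Fourier transform (FFT). Second, when the wave equation is written as a first order system, its source carries a factor $1/\eps$. Third, radiation travels a distance $T/\eps$ by time $T$. A periodic box of fixed size sends it back to the particles, and a box that contains it needs of order $\eps^{-3}$ grid points.

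Our aim is to overcome all three obstacles at every order. For each $p\ge1$ we construct an explicit method with $N$ time steps and mesh size $h$ on the box $(-L,L)^3$. Its error with respect to the solution of the \emph{whole space} problem is at most
\begin{equation}\label{intro}
C\,(N^{-p}+h^m+L^{-\mu}),\qquad C\ \hbox{independent of}\ \eps,
\end{equation}
and each step costs a fixed number of FFTs (Theorem \ref{thm:main} and Lemma \ref{lem:cost}). The data may contain electron, positron and radiation components, all of size one. For data of Schwartz type, $m$ and $\mu$ are arbitrary, and nothing is assumed about the solution except that it exists. It does so on a fixed time interval for all $\eps\le1$, and on any given interval for all small $\eps$ (Theorem \ref{thm:exist}).

The main new ingredient is Theorem \ref{thm:approx}. On an interval $[t,t+\tau]$, it approximates the spinor, the field and their products by $O(p)$ harmonics $e^{ilt/\eps^2}$ with polynomial amplitudes, with error $O((\tau/(t+\tau))^p)$. The light frequencies appear neither in the approximating functions nor in the error. The reason is that the field at time $t$ has two parts. The part emitted after time $t/2$ is an integrable superposition of time translates of the source, and inherits its structure. The part emitted earlier has largely left the particles by Huygens' principle, and what remains of it is smooth on the scale $t$.

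The components of the scheme have precedents. Harmonics with polynomial amplitudes go back to the method of envelopes \cite{MV}, and gaining one order per Duhamel iteration is the principle of \cite{BFS,CW}. Nodes separated by whole fast periods appear in \cite{MO}. We also use exponential collocation \cite{HO} and the graded meshes familiar from Volterra equations \cite{Br}. Discarding old radiation by Huygens' principle is the idea of the lacunae-based methods \cite{RTT}.

Section \ref{sec2} studies the exact solution. Section \ref{sec3} presents the method, its stability and its error estimate. Section \ref{sec4} contains a comparison and further consequences, and Section \ref{sec5} concludes. The three theorems are proved in the appendices. We write $\la x\ra=(1+|x|^2)^{1/2}$. The symbol $\lesssim$ hides a constant that may depend on $T$, $p$, the regularity indices and the bounds on the data and solution, but never on $\eps$, $N$, $h$, $L$ or the time subinterval considered.

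\section{The three time scales and their analysis}\label{sec2}

\subsection{Integral formulation and local decay}

For integers $k\ge0$ and $\nu\in\mathbb Z$, let $H^{k,\nu}$ be the space with norm
\[
\|f\|_{k,\nu}^2=\sum_{|\gamma|\le k}\|\la x\ra^\nu\partial^\gamma f\|_{L^2(\R^3)}^2 .
\]
We write $\|f\|_{k,\nu,\Omega}$ when the integrals are taken over $\Omega=(-L,L)^3$, where $L\ge1$. ``Periodic'' always means $2L$-periodic in each variable. Tile the domain by cubes with sides between $1$ and $2$. On each cube the weight is comparable to a constant and $H^k$ is an algebra for $k\ge2$. Hence
\begin{equation}\label{prod}
\|fg\|_{k,\nu+\nu'}\lesssim\|f\|_{k,\nu}\|g\|_{k,\nu'}\quad(k\ge2),\qquad
\|\la x\ra^\nu f\|_{L^\infty}\lesssim\|f\|_{2,\nu},
\end{equation}
and the same inequalities hold on $\Omega$.

The wave propagator $W(r)=\sin(r|\nabla|)/|\nabla|$ is given, also for periodic functions, by Kirchhoff's formula
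\begin{equation}\label{kirch}
W(r)f(x)=\frac r{4\pi}\int_{\mathbb S^2}f(x+r\omega)\,d\omega .
\end{equation}
Let $W^{(b)}$ be its $b$-th derivative in $r$, and set
\[
U=G-G_0,\qquad\Gamma=G_0+G^\ex,\qquad q=Q(\Psi)+\Delta G_0,\qquad F=(\Gamma+U)\Psi .
\]
Then (\ref{MDG}) takes the form
\begin{equation}\label{ret}
i\partial_t\Psi=H\Psi+F,\qquad
(\eps\partial_t)^bU(t)=W^{(b)}(t/\eps)G_1+\int_0^{t/\eps}W^{(b)}(r)\,q(t-\eps r)\,dr,\quad b=0,1 .
\end{equation}
The factor $1/\eps$ has become the length of the interval of integration. The next lemma shows that the integrand is integrable up to infinity when the source is localized.

\begin{lemma}\label{lem:decay}
(i) For $k,b,\nu\ge0$ and $r\ge0$,
\begin{equation}\label{decay}
\|W^{(b)}(r)f\|_{k,-\nu}\lesssim\la r\ra^{1-\nu}\|f\|_{k+b,\nu}.
\end{equation}
(ii) If $|f(r,x)|\le\la x\ra^{-3}$, then $|W(r)f(r,\cdot)|\lesssim1$ and $\int_0^R|W(r)f(r,\cdot)|\,dr\lesssim1$, uniformly in $x$, $r$ and $R$.

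Both statements also hold on $\Omega$ for periodic functions, provided $r,R\le L$.
\end{lemma}

{\sl Proof}: The inequality $\la y\ra\le\sqrt2\la x\ra\la x+y\ra$ gives
\begin{equation}\label{transl}
\|f(\cdot+y)\|_{k,-\nu}\lesssim\la y\ra^{-\nu}\|f\|_{k,\nu}.
\end{equation}
Differentiating (\ref{kirch}) $b$ times and using (\ref{transl}) proves (i). For periodic functions use the weight $\la{\rm dist}(x,2L\mathbb Z^3)\ra$. It satisfies the same inequality and equals $\la x\ra$ on $\overline\Omega$, which contains all $y$ with $|y|\le L$.

For (ii), note that $W(r)$ preserves positivity and that, for $x\ne0$,
\[
W(r)\la\cdot\ra^{-3}(x)=\frac1{2|x|}\int_{|r-|x||}^{r+|x|}\frac{\rho\,d\rho}{\la\rho\ra^3}
=\frac{\la r-|x|\ra^{-1}-\la r+|x|\ra^{-1}}{2|x|}.
\]
This is at most $1$, and its integral over $r>0$ equals $(2|x|)^{-1}\int_{-|x|}^{|x|}\la\rho\ra^{-1}d\rho\le1$. The case $x=0$ follows by continuity and Fatou's lemma. In the periodic case the spheres stay in $27$ period cells, where $|f|$ is bounded by a sum of $27$ translates of $\la\cdot\ra^{-3}$. \hfill$\Box$

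\medskip
We also use the standard decomposition of the free Dirac operator (see e.g. \cite{MTI,BMS}),
\begin{equation}\label{JD}
H=\frac1{\eps^2}J+D,\qquad J=(1-\eps^2\Delta)^{-1/2}\eps^2H,\qquad D=-\bigl(1+\sqrt{1-\eps^2\Delta}\bigr)^{-1}\Delta J .
\end{equation}
Since $J^2=I_4$, we have $e^{-itJ/\eps^2}=\sum_\pm e^{\mp it/\eps^2}\Pi_\pm$ with $\Pi_\pm=(I_4\pm J)/2$. The symbols of $J$ and $(1+\sqrt{1-\eps^2\Delta})^{-1}$ and all their derivatives are bounded uniformly in $\eps$. So for $\nu\ge0$ the operators $\Pi_\pm:H^{k,\nu}\to H^{k,\nu}$ and $D:H^{k+2,\nu}\to H^{k,\nu}$ are uniformly bounded.

\subsection{Uniform bounds}

Fix $T>0$ and integers
\[
p\ge1,\qquad m\ge2p,\qquad\mu\ge4p+3,\qquad\hbox{and put}\quad k_j=m+2-2j,\quad\nu_j=\mu+3-4j .
\]
Note that $k_p\ge2$ and $\nu_{p+1}\ge2$. We assume that the solution satisfies
\begin{equation*}
\Psi\in C([0,T];H^{k_0,\nu_0}),\qquad\sup_{0\le t\le T}\|\Psi(t)\|_{k_0,\nu_0}\lesssim1. \tag{A}
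\end{equation*}
The data may depend on $\eps$. We assume that $\Gamma$ is continuous and that
\begin{equation*}
\|G_1\|_{2k_0,\nu_0}+\|\Delta G_0\|_{2k_0,\nu_0}\lesssim1,\qquad
t^j|\partial_t^j\partial_x^\gamma\Gamma(t,x)|\lesssim\la x\ra^j\quad(0\le j\le p,\ |\gamma|\le2k_0,\ t\le T). \tag{B}
\end{equation*}
No bound on the self-consistent field or on a time derivative of $\Psi$ is assumed.

We say that the data are of \emph{Schwartz type} if they do not depend on $\eps$, if $\Psi_0$, $G_1$ and $\Delta G_0$ lie in the Schwartz class $\mathcal S$, and if $G_0$ and $G^\ex$ are bounded with all their derivatives. An example that satisfies the physical constraints is any $\Psi_0\in\mathcal S$ with $G_0=((-\Delta)^{-1}|\Psi_0|^2)I_4$ and $G_1=0$. For such data (B) is evident, and (A) follows from the next theorem (proved in Appendix A). The growth of the lifespan as $\eps\to0$ is known in the energy space and the Coulomb gauge \cite{BMS,MN}; what we need in addition are the weighted bounds of high order.

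\begin{thm}\label{thm:exist}
For data of Schwartz type and $0<\eps\le1$, problem (\ref{MDG}) has a unique maximal solution with $\Psi\in C([0,T^\eps);\mathcal S)$. We have $\inf_{0<\eps\le1}T^\eps>0$, and $T^\eps\to\infty$ as $\eps\to0$. If $\eps_1\le1$ and $T<T^\eps$ for all $0<\eps\le\eps_1$, then (A) holds for all $m$ and $\mu$, uniformly for $0<\eps\le\eps_1$.
\end{thm}

\subsection{Approximation estimates}

For integers $a,j\ge1$ let
\begin{equation}
\cV^a_j={\rm span}\bigl\{t^be^{ilt/\eps^2}:\ b,l\in\mathbb Z,\ 0\le b<j,\ |l|\le a+2(j-1)\bigr\},\qquad\cV_0^a=\{0\}.
\end{equation}
These spaces are invariant under translation and complex conjugation, and their dimensions do not depend on $\eps$. For a closed interval $S\subset[0,T]$ of length $|S|>0$, define
\[
\kappa_S=\frac{|S|}{\max S}\in(0,1],\qquad
E^a_j(f;S)_{k,\nu}=\inf_{g\in\cV_j^a\otimes H^{k,\nu}}\ \sup_{t\in S}\|f(t)-g(t)\|_{k,\nu}.
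\]
The following estimates are proved in Appendix B.

\begin{thm}\label{thm:approx}
Assume (A) and (B). Then on $[0,T]$
\begin{equation}\label{level0}
\|q(t)\|_{k_0,\nu_0}+\|\Gamma(t)+U(t)\|_{k_0,-3}+\|F(t)\|_{k_0,\mu}\lesssim1 .
\end{equation}
Moreover, for every $S\subset[0,T]$ and $1\le j\le p$,
\begin{align}
E^1_j(\Psi;S)_{k_j,\nu_j}&\lesssim|S|\,\kappa_S^{j-1},\label{Ea}\\
E^2_j(q;S)_{k_j,\nu_0}&\lesssim|S|\,\kappa_S^{j-1},\label{Eb}\\
E^2_j(\Gamma+U;S)_{k_j,-j-3}&\lesssim\kappa_S^{j},\label{Ec}\\
E^3_j(F;S)_{k_j,\nu_{j+1}}&\lesssim\kappa_S^{j}.\label{Ed}
\end{align}
\end{thm}

\section{A graded EWI method and its analysis}\label{sec3}

\subsection{The method}

{\sl Time mesh.} For $N\ge1$ set
\begin{equation}
t_n=T(n/N)^{p+1},\qquad S_n=[t_n,t_{n+1}],\qquad\tau_n=|S_n| .
\end{equation}
We have $\tau_n\le(p+1)T(n+1)^pN^{-p-1}$ and $\kappa_{S_n}\le(p+1)/(n+1)$. Hence, for $0\le n<N$,
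\begin{equation}\label{mesh}
\tau_n\lesssim N^{-1},\qquad\tau_n\kappa_{S_n}^{p-1}\lesssim N^{-p},\qquad\tau_n\kappa_{S_n}^p\lesssim N^{-p-1}.
\end{equation}
On each step we interpolate in $\cV=\cV_p^3$. This space has harmonics $|l|\le K:=2p+1$ and dimension $d=p(2K+1)$. Let $\varpi=2\pi\eps^2$ be the fast period. The $d$ nodes in $S_n$ are
\begin{equation}\label{nodes}
\begin{cases}
t_n+a\varpi\Bigl\lfloor\dfrac{\tau_n}{p\varpi}\Bigr\rfloor+\dfrac{b\,\varpi}{2K+1},\quad0\le a<p,\ \ 0\le b\le2K,&\hbox{if }\tau_n\ge p\varpi,\\[3mm]
t_n+\dfrac{j\,\tau_n}{3pKd},\quad1\le j\le d,&\hbox{if }\tau_n<p\varpi.
\end{cases}
\end{equation}
Suppressing $n$, we call them $c_1,\dots,c_d$. Let $\ell_j\in\cV$ be the cardinal functions, $\ell_j(c_{j'})=\delta_{jj'}$; they exist by Lemma \ref{lem:nodes} below. Since $1\in\cV$, we have $\sum_j\ell_j=1$.

\medskip
{\sl Space discretization.} Let $Y_M$ consist of the vector or matrix valued trigonometric polynomials spanned by $e^{i\pi l\cdot x/L}$, $l\in\mathbb Z^3$, $|l|_\infty\le M$. Put $h=2L/(2M+1)$. Let $P_M$ be the orthogonal projection onto $Y_M$, and $I_M$ the interpolation on the grid of spacing $h$. Fix $\chi\in C_c^\infty((-1,1)^3)$ with $\chi=1$ on $[-\frac12,\frac12]^3$. Given functions are sampled by
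\[
\cI f=I_M(\chi_Lf),\qquad\chi_L(x)=\chi(x/L).
\]

{\sl Removal of outgoing radiation.} Let $\lambda(t)$ be the smallest nonnegative integer multiple of $\eps L/2$ that exceeds $t-\eps L$. Thus $\lambda(t)=0$ for $t<\eps L$, and $\eps L/2\le t-\lambda(t)<\eps L$ otherwise. For periodic $g$ and $f(s)$ define
\begin{equation}\label{window}
\cR_b[g,f](t)=\mathbf 1_{\{t<\eps L\}}W^{(b)}(t/\eps)g+\frac1\eps\int_{\lambda(t)}^tW^{(b)}\Bigl(\frac{t-s}\eps\Bigr)f(s)\,ds,\qquad b=0,1 .
\end{equation}
Compared with (\ref{ret}), a wave is dropped after it has travelled a distance between $L/2$ and $L$.

\medskip
{\sl Time stepping.} Start from $\Psi^0=\cI\Psi_0$. Suppose that $\Psi^n\in Y_M$ and the discrete source $q_h$ on $[0,t_n)$ are known. To stage values $v=(v_1,\dots,v_d)\in Y_M^d$ associate
\begin{align}
q^v(s)&=q_h(s)\quad(s<t_n),\qquad q^v(s)=\cI\Delta G_0+\sum_{j=1}^d\ell_j(s)Q(v_j)\quad(s\in S_n),\label{s1}\\
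F_j^v&=P_M\Bigl[\bigl(\cI\Gamma(c_j)+\cR_0[\cI G_1,q^v](c_j)\bigr)v_j\Bigr],\label{s2}\\
\Psi^v(t)&=e^{-i(t-t_n)H}\Psi^n-i\sum_{j=1}^d\int_{t_n}^t\ell_j(s)e^{-i(t-s)H}F_j^v\,ds,\qquad t\in S_n.\label{s3}
\end{align}
Compute
\begin{equation}\label{s4}
v_j^0=e^{-i(c_j-t_n)H}\Psi^n,\qquad v_j^{k+1}=\Psi^{v^k}(c_j),\quad0\le k\le p-2 .
\end{equation}
With $v=v^{p-1}$, finish the step by setting
\begin{equation}\label{s5}
\Psi_h=\Psi^v\ \hbox{ and }\ q_h=q^v\ \hbox{ on }S_n,\qquad\Psi^{n+1}=\Psi^v(t_{n+1}).
\end{equation}
The approximations of $G$ and $\eps\partial_tG$ are $G_h=G_0+\cR_0[\cI G_1,q_h]$ and $\dot G_h=\cR_1[\cI G_1,q_h]$.

The method (\ref{s1})--(\ref{s5}) is explicit. To measure its cost we count, in exact arithmetic, arithmetic operations and evaluations of elementary functions, integer parts and the given data.

\begin{lemma}\label{lem:cost}
One step takes $O(M^3\log M)$ operations, and the method needs $O(M^3)$ memory. The constants depend only on $p$.
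\end{lemma}

{\sl Proof}: The source $q^v$ and the field take values in $Y_{2M}$, and the product in (\ref{s2}) lies in $Y_{3M}$. So all products are obtained exactly by FFTs with at least $6M+1$ points per direction. The time integrals over subintervals of $S_n$ act mode by mode. Their integrands are polynomials times exponentials, so they have closed forms.

It remains to treat the history in (\ref{window}). For $\lambda\le t_n\le t$, the contribution of $s\in[\lambda,t_n]$ is the free periodic wave whose Cauchy data at time $t_n$ are
\[
Z_b^n(\lambda)=\frac1\eps\int_\lambda^{t_n}W^{(b)}\Bigl(\frac{t_n-s}\eps\Bigr)q_h(s)\,ds,\qquad b=0,1 .
\]
If $t\ge t_n$ and $\lambda(t)\le t_n$, then $\lambda(t)$ is one of the at most two nonnegative multiples of $\eps L/2$ in $(t_n-\eps L,t_n]$. We store $Z^n(\lambda)$ only for these. Each value of $\lambda$ needed at time $t_{n+1}$ is either one of them or lies in $S_n$. So the stored data are updated by a free propagation and an integral over part of $S_n$. \hfill$\Box$

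\subsection{Stability analysis}

The interpolation in time is stable for every ratio $\tau_n/\eps^2$, including the resonant ones.

\begin{lemma}\label{lem:nodes}
The nodes (\ref{nodes}) are unisolvent for $\cV$, and $\sum_j|\ell_j(t)|\le\Lambda$ on $S_n$, where $\Lambda$ depends only on $p$.
\end{lemma}

{\sl Proof}: Suppose $\tau_n\ge p\varpi$, and label the nodes $c_{ab}$. The spacing $\varpi\lfloor\tau_n/(p\varpi)\rfloor$ is at least $\varpi$ and lies between $\tau_n/(2p)$ and $\tau_n/p$, so all nodes belong to $S_n$. Put
\[
\ell_{ab}(t)=\frac1{2K+1}\sum_{|l|\le K}e^{il(t-c_{ab})/\eps^2}\ \prod_{a'\ne a}\frac{t-c_{a'b}}{c_{ab}-c_{a'b}}\ \in\cV .
\]
At $c_{a'b'}$ the trigonometric factor equals $\delta_{bb'}$, and for $b'=b$ the product equals $\delta_{aa'}$. These are therefore the cardinal functions, and $|\ell_{ab}|\le(2p)^{p-1}$ on $S_n$.

Suppose $\tau_n<p\varpi$. In the variable $y=(t-t_n)/\tau_n\in[0,1]$, the space $\cV$ is the kernel of the real operator
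\[
\mathcal L_\theta=\partial_y^p\prod_{l=1}^K(\partial_y^2+l^2\theta^2)^p,\qquad\theta=\tau_n/\eps^2,
\]
of order $d$. The nodes are fixed points of $[0,y_*]$, where $y_*=1/(3pK)$. Consider any $\theta\in[0,2\pi p]$. On $[0,y_*]$ the function $g=\cos(l\theta(y-y_*/2))$ is at least $1/2$, and
\[
(\partial_y^2+l^2\theta^2)f=g^{-1}\bigl(g^2(f/g)'\bigr)' .
\]
So on this interval $\mathcal L_\theta=D_d\cdots D_1$, where $D_jf=u_j(w_jf)'$ with positive $u_j,w_j$. Let $f$ be a real solution of $\mathcal L_\theta f=0$ that vanishes at all nodes. By Rolle's theorem $f_j=D_j\cdots D_1f$ has at least $d-j$ zeros. If $f_{j+1}\equiv0$ and $f_j$ has a zero, then $f_j\equiv0$. Descending from $f_d\equiv0$ gives $f\equiv0$.

The nodes are thus unisolvent for every $\theta\in[0,2\pi p]$. The fundamental system of $\mathcal L_\theta$ normalized at $y=0$ depends continuously on $\theta$, and hence so do the cardinal functions. Compactness gives the bound. \hfill$\Box$

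\begin{rmk}
Only the bound in Lemma \ref{lem:nodes} is used below. The nodes (\ref{nodes}) were chosen for their closed form, and their constant is large. Nodes that maximize the modulus of the interpolation determinant give $|\ell_j|\le1$ by Cramer's rule, and hence $\Lambda\le d$.
\end{rmk}

To compare the box with the whole space we use the periodization $\cP f=\sum_{z\in\mathbb Z^3}f(\cdot+2Lz)$. On $\Omega+2Lz$ we have $|x|\ge L|z|_\infty$. The Cauchy--Schwarz inequality in $z$, and then $\la x\ra\le2L$ on $\Omega$, give
\begin{equation}\label{per}
\|\cP f-f\|_{k,0,\Omega}\lesssim L^{-\nu}\|f\|_{k,\nu},\qquad\|\cP f\|_{k,\nu,\Omega}\lesssim\|f\|_{k,\nu},\qquad\nu\ge2 .
\end{equation}

\begin{lemma}\label{lem:window}
For $b=0,1$ and periodic $g,f$,
\begin{equation}\label{w1}
\|\cR_b[g,f](t)\|_{2-b,-3,\Omega}\lesssim\|g\|_{2,3,\Omega}+\sup_{0\le s\le t}\|f(s)\|_{2,3,\Omega}.
\end{equation}
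Under (A) and (B), the functions $U_b^L=\cR_b[\cP G_1,\cP q]$ satisfy, on $[0,T]$,
\begin{equation}\label{w2}
\|U_0^L(t)\|_{W^{2,\infty}(\Omega)}\lesssim1,\qquad
\|U_b^L(t)-(\eps\partial_t)^bU(t)\|_{2-b,-\nu_0,\Omega}\lesssim L^{-\mu}.
\end{equation}
\end{lemma}

{\sl Proof}: Substitute $r=(t-s)/\eps$ in (\ref{window}). Only radii $r\le L$ occur, so (\ref{w1}) follows from Lemma \ref{lem:decay}(i) with $\nu=3$. Since $k_0\ge4$, the bounds (\ref{prod}), (\ref{level0}) and (\ref{per}) show that $\cP q$, $\cP G_1$ and their derivatives up to order two are $O(\la x\ra^{-3})$ on $\Omega$. Lemma \ref{lem:decay}(ii) gives the first bound in (\ref{w2}).

For the second, the terms of (\ref{ret}) omitted in (\ref{window}) have radii $r\ge L/2$. By (\ref{decay}) their total norm in $H^{2-b,-\nu_0}$ is $O(L^{2-\nu_0})$. In the retained terms $r\le L$, so $|2Lz+r\omega|\ge L|z|$ for $z\ne0$. By (\ref{kirch}) and (\ref{transl}),
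\[
\|W^{(b)}(r)(\cP f-f)\|_{2-b,-\nu_0}\lesssim L\sum_{z\ne0}(L|z|)^{-\nu_0}\|f\|_{2,\nu_0}\lesssim L^{1-\nu_0}\|f\|_{2,\nu_0}.
\]
Apply this to $G_1$ and $q$, and integrate over $r\le L$. The result is again $O(L^{2-\nu_0})$, and $\nu_0-2>\mu$. \hfill$\Box$

\subsection{Error estimates}

Our main result is the following (proved in Appendix C).

\begin{thm}\label{thm:main}
Let $p\ge1$, $m\ge2p$, $\mu\ge4p+3$, and assume (A) and (B). There are $c_*>0$ and $L_*\ge1$, independent of $\eps\in(0,1]$, with the following property. If
\begin{equation}\label{cond}
L\ge L_*,\qquad L^3\bigl(N^{-1}+h^m\bigr)\le c_*,
\end{equation}
then the method (\ref{s1})--(\ref{s5}) satisfies, at every time $t\in[0,T]$,
\begin{equation}\label{main}
\|\Psi-\Psi_h\|_{H^2(\Omega)}+\|G-G_h\|_{2,-\nu_0,\Omega}+\|\eps\partial_tG-\dot G_h\|_{1,-\nu_0,\Omega}
\lesssim N^{-p}+h^m+L^{-\mu}.
\end{equation}
\end{thm}

Condition (\ref{cond}) only limits the size of the box in terms of the resolution. It does not contain $\eps$ and does not relate $N$ to $h$. The estimate controls $\mathbf E$ and $\mathbf B$ in $H^1$ on every fixed ball. The part of the spinor outside $\Omega$ is $O(L^{-\nu_0})$ in $H^2$ by (A).

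For a small tolerance $\delta$, choose $N\sim\delta^{-1/p}$, $h\sim\delta^{1/m}$ and $L\sim\delta^{-1/\mu}$. Then (\ref{cond}) holds because $\mu>3p$, and $M\sim L/h$. Combining Theorems \ref{thm:exist} and \ref{thm:main} with Lemma \ref{lem:cost} gives the total cost.

\begin{cor}\label{cor}
Under (A) and (B), the left side of (\ref{main}) can be made at most $\delta\in(0,\frac12]$ with
\[
O\bigl(\delta^{-1/p-3/m-3/\mu}\log(1/\delta)\bigr)
\]
operations, uniformly in $\eps$. For data of Schwartz type, with $T$ and $\eps_1$ as in Theorem \ref{thm:exist}, and for every $\eta>0$, it suffices to use $C_\eta\delta^{-\eta}$ operations, with $C_\eta$ independent of $\eps\in(0,\eps_1]$.
\end{cor}

\section{Comparison and applications}\label{sec4}

Table \ref{tab} places Theorem \ref{thm:main} among the results discussed in the introduction.

\begin{table}[ht]
\caption{Temporal orders that hold uniformly in $\eps$.}\label{tab}
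\centering\small
\begin{tabular}{llll}
\hline
Method & Equation & Fast time scales & Uniform order\\
\hline
Strang splitting \cite{BCY} & Dirac, no magnetic potential & $\eps^2$ & $1/2$ ($3/2$ if non-resonant)\\
Multiscale integrator \cite{MTI} & Dirac & $\eps^2$ & $1$\\
Nested Picard \cite{CW} & Dirac & $\eps^2$ & extends to any order\\
Two-scale \cite{WLW} & Klein--Gordon--Dirac & $\eps^2$ & $4$, extendable\\
Twisted variables \cite{Kr} & Maxwell--Dirac & $\eps^2$ and $\eps$ & $1$\\
Method (\ref{s1})--(\ref{s5}) & Maxwell--Dirac in $\R^3$ & $\eps^2$ and $\eps$ & every $p$\\
\hline
\end{tabular}
\end{table}

We record three further consequences. The first two are verified at the end of Appendix C.

\medskip
(i) {\sl The radiated field.} The radiation dropped in (\ref{window}) can be recovered afterwards. Replace $q$ in (\ref{ret}) by $q_h$ on $\Omega$ and by zero outside. The resulting potential approximates $G$ in $L^\infty([0,T]\times\R^3)$ with the error (\ref{intro}).

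(ii) {\sl Mass conservation.} Let $\|\Psi_0\|_{L^2}=1$. If each $\Psi^{n+1}$ is rescaled to have the same $L^2(\Omega)$ norm as $\Psi^0$, the mass is conserved exactly and Theorem \ref{thm:main} still holds.

(iii) {\sl Pulses moving at the speed of light.} Assumption (B) admits plane pulses such as $G^\ex=g(t/\eps-x_1)\alpha_2$ with real $g\in\mathcal S(\R)$. Step 1 of Appendix A uses no time derivative of $\Gamma$, so for initial data of Schwartz type it gives (A) on an interval independent of $\eps$. Appendices B and C also apply with $Q=0$ and $G_0=G_1=0$, which is the three-dimensional Dirac equation of \cite{BCJT}. That equation is linear, so (A) holds for every $T$, and we obtain every uniform order in the presence of such pulses.

\section{Conclusion}\label{sec5}

For smooth localized solutions, the Maxwell--Dirac system in $\R^3$ can be solved to any order with a time mesh, a spatial grid and a computational box that are all independent of the speed of light. The scale $\eps^2$ is handled by finitely many harmonics, the scale $\eps$ by grading the mesh, and the outgoing radiation by a finite memory. The proofs rely on spatial localization and on Huygens' principle, and they do not cover periodic media or lower dimensions. The results are analytical. We have not optimized the constants, which depend on $p$ and $T$, and we report neither a rounding error analysis nor numerical experiments.

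\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}
{\bf Appendix A}. Proof of Theorem \ref{thm:exist} on the uniform bounds
\end{center}

We use the norms
\[
\|f\|_{\Sigma^k}=\sum_{|\gamma|+|\gamma'|\le k}\|x^\gamma\partial^{\gamma'}f\|_{L^2},\qquad[f]_k(t)=\sup_{0\le s\le t}\|f(s)\|_{\Sigma^k}.
\]
The space $\Sigma^k$ is invariant under the Fourier transform, $\Sigma^{k+\nu}\subset H^{k,\nu}$ for $\nu\ge0$, and $\Sigma^{k+1}$ embeds compactly in $\Sigma^k$.

\medskip
{\sl Step 1. Local theory.} The symbol of $e^{-itH}$ is $\sum_\pm e^{\mp it\omega}\Pi_\pm$ with $\omega=\eps^{-2}\la\eps\xi\ra$. We have $|\nabla\omega|\le|\xi|$, and all higher derivatives of $\omega$ are bounded uniformly in $\eps$. Thus for $|t|\le T$ the derivatives of order $j$ of the symbol are $O(\la\xi\ra^j)$, and $e^{-itH}$ is uniformly bounded on $\Sigma^k$. So is multiplication by $\Gamma(t)+W(t/\eps)G_1$, by Lemma \ref{lem:decay}(ii). The remaining part of $F$ is $\cN(\Psi,\Psi,\Psi)$, where
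\[
\cN(f,g,w)(t)=\Bigl(\int_0^{t/\eps}W(r)Q(f,g)(t-\eps r)\,dr\Bigr)w(t).
\]
We claim that for $k\ge10$
\begin{equation}\label{tame}
[\cN(f,g,w)]_k\lesssim[f]_k[g]_{k-1}[w]_{k-1}+[f]_{k-1}[g]_k[w]_{k-1}+[f]_{k-1}[g]_{k-1}[w]_k .
\end{equation}
By Leibniz' rule we must bound $\cN(\partial^{\gamma_1}f,\partial^{\gamma_2}g,x^\gamma\partial^{\gamma_3}w)$ in $L^2$, where $|\gamma|+|\gamma_1|+|\gamma_2|+|\gamma_3|\le k$.

If $|\gamma_1|,|\gamma_2|\le k-5$, then (\ref{prod}) gives $|\partial^{\gamma_1}f|\,|\partial^{\gamma_2}g|\lesssim\la x\ra^{-4}[f]_{k-1}[g]_{k-1}$. Lemma \ref{lem:decay}(ii) yields the last term of (\ref{tame}).

If $|\gamma_1|\ge k-4$, the other multi-indices have total length at most $4$. Then $\la x\ra^3\partial^{\gamma_2}g$ and $\la x\ra^3x^\gamma\partial^{\gamma_3}w$ are bounded by multiples of $[g]_9$ and $[w]_9$. Estimate (\ref{decay}) from $H^{0,3}$ to $H^{0,-3}$ yields the bound $[f]_k[g]_9[w]_9$. The case $|\gamma_2|\ge k-4$ is symmetric, and (\ref{tame}) follows.

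By (\ref{tame}), the Duhamel map is a contraction on a ball of $C([0,T_0];\Sigma^k)$, with $T_0>0$ independent of $\eps$. With the past held fixed, the same argument extends a solution beyond any time $t$ by an amount depending only on $k$ and $[\Psi]_k(t)$, and it gives uniqueness. Moreover
\[
[\Psi]_k(t)\lesssim1+\int_0^t\bigl(1+[\Psi]_{k-1}(s)^2\bigr)[\Psi]_k(s)\,ds,\qquad k\ge10,\quad t\le T.
\]
Gronwall's lemma and induction on $k$ show that the lifespan $T^\eps$ is the same for all $k\ge10$, so $\inf_\eps T^\eps>0$. They also show that $[\Psi]_9$ blows up at $T^\eps$ if $T^\eps<\infty$, and that
\begin{equation}\label{persist}
[\Psi]_9(t)\le R,\quad t\le T\qquad\Longrightarrow\qquad[\Psi]_k(t)+[F]_k(t)\le C(k,R,T)\quad\hbox{for all }k .
\end{equation}

{\sl Step 2. The limit system.} The function $G_0+(-\Delta)^{-1}\Delta G_0$ is bounded and harmonic, so it is a constant matrix $g_0I_4-\sum_jg_j\alpha_j$. Consider
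\begin{equation}\label{SP}
i\partial_tu=-\tfrac12\beta\Delta u+(V^\ex+g_0+\phi)u,\qquad\phi=(-\Delta)^{-1}|u|^2,\qquad u(0)=\Psi_0 .
\end{equation}
We recall why every solution $u\in C([0,T'];\mathcal S)$ with $T'\le T$ satisfies $[u]_9(T')\le R_0$, where $R_0$ depends only on $T$ and the data.

The $L^2$ norm is conserved, and $\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^3}\lesssim\|u\|_{L^2}\|u\|_{L^6}$ by the H\"older and Hardy--Littlewood--Sobolev inequalities. On an interval $S$ starting at $t_*$, the endpoint Strichartz estimate \cite{KT}, applied to each component, reads
\[
\|u\|_{L^2(S;L^6)}\lesssim\|u(t_*)\|_{L^2}+\|(i\partial_t+\tfrac12\beta\Delta)u\|_{L^1(S;L^2)} .
\]
It gives $\|u\|_{L^2(S;L^6)}\lesssim1+|S|^{1/2}\|u\|_{L^2(S;L^6)}$. Summing over short intervals bounds $u$ in $L^2([0,T'];L^6)$. Next, $\frac d{dt}\|\nabla u\|_{L^2}\lesssim1+\|\nabla\phi\|_{L^3}\|u\|_{L^6}\lesssim1+\|u\|_{L^6}^2$, so $u$ is bounded in $H^1$.

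Hardy's inequality gives $\|\nabla(-\Delta)^{-1}(fg)\|_{L^\infty}\lesssim\|\nabla f\|_{L^2}\|\nabla g\|_{L^2}$. By interpolation, $\|\phi\|_{W^{j,\infty}}\lesssim\|u\|_{H^1}\|u\|_{H^j}$ for $j\ge1$. Hence
\[
\|\phi u\|_{\Sigma^k}\lesssim\|u\|_{\Sigma^k}+\sum_{j=1}^{k-1}\|u\|_{\Sigma^j}\|u\|_{\Sigma^{k-j}} .
\]
The free Schr\"odinger group is bounded on $\Sigma^k$ as in Step 1. Gronwall's lemma and induction on $k$ give $R_0$.

\medskip
{\sl Step 3. Compactness.} Let either $\eps_*=0$ and $R=R_0+1$, or $0<\eps_*\le1$, $T<T^{\eps_*}$ and $R=[\Psi^{\eps_*}]_9(T)+1$. We claim that $T^\eps>T$ and $[\Psi^\eps]_9(T)\le R$ for all $\eps\in(0,1]$ near $\eps_*$. The theorem follows from this claim, from (\ref{persist}) and from the compactness of $[0,\eps_1]$.

If the claim fails, there are a sequence $\eps\to\eps_*$ and first times $t_\eps\le T$ with $\|\Psi^\eps(t_\eps)\|_{\Sigma^9}=R$. The function $u^\eps=e^{itJ/\eps^2}\Psi^\eps$ solves
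\begin{equation}\label{twist}
i\partial_tu^\eps=Du^\eps+e^{itJ/\eps^2}F^\eps .
\end{equation}
By (\ref{persist}) it is uniformly bounded and uniformly Lipschitz on $[0,t_\eps]$ in every $\Sigma^k$. Extend it by a constant to $[0,T]$. By the Arzel\`a--Ascoli theorem, along a subsequence $t_\eps\to T'$ and $u^\eps\to u$ in $C([0,T];\Sigma^k)$ for every $k$.

If $\eps_*>0$, we pass to the limit in (\ref{ret}) by dominated convergence. By uniqueness the limit of $\Psi^\eps$ is $\Psi^{\eps_*}$, so $R=\|\Psi^{\eps_*}(T')\|_{\Sigma^9}\le R-1$. This is a contradiction.

Let $\eps_*=0$. Then $J\to\beta$ and $D\to-\frac12\beta\Delta$ in the operator norm from $\Sigma^{k+3}$ to $\Sigma^k$. Therefore, uniformly on $[0,t_\eps]$ and in every $\Sigma^k$,
\[
\Psi^\eps=e^{-it\beta/\eps^2}u+o(1),\qquad q^\eps=|u|^2I_4+\Delta G_0+\sum_\pm e^{\pm2it/\eps^2}q_\pm+o(1).
\]
Here $q_\pm\in C([0,T];\mathcal S)$ do not depend on $\eps$, and we used $\alpha_j\beta=-\beta\alpha_j$. Fix $0<t<T'$ and insert this in (\ref{ret}). By (\ref{decay}) and dominated convergence, up to $o(1)$ in $H^{0,-3}$ we may drop the free wave, freeze $u$ and $q_\pm$ at time $t$, and extend the integral to infinity. The integrals $\int_0^\infty e^{\mp2ir/\eps}W(r)q_\pm(t)\,dr$ tend to zero by the Riemann--Lebesgue lemma. Since $\int_0^\infty W(r)\,dr=(-\Delta)^{-1}$, we obtain $U^\eps(t)\to\phi(t)I_4+(-\Delta)^{-1}\Delta G_0$. Hence
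\[
e^{itJ/\eps^2}F^\eps=(V^\ex+g_0+\phi)u-e^{2it\beta/\eps^2}\sum_j(A_j^\ex+g_j)\alpha_ju+o(1)
\]
in $L^2$, boundedly and pointwise in $t$. The time integral of the oscillatory term tends to zero, again by the Riemann--Lebesgue lemma. Passing to the limit in the integrated form of (\ref{twist}) shows that $u$ solves (\ref{SP}) on $[0,T']$. Thus $R=\|u(T')\|_{\Sigma^9}\le R_0$, a contradiction. \hfill$\Box$

\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\begin{center}
{\bf Appendix B}. Proof of Theorem \ref{thm:approx} on the approximation estimates
\end{center}

The bound on $q$ in (\ref{level0}) follows from (A), (B) and (\ref{prod}). The bound on $\Gamma+U$ follows from (B), (\ref{ret}) and (\ref{decay}) with $\nu=3$. Then (\ref{prod}) gives the bound on $F$. In particular the left sides of (\ref{Ea})--(\ref{Ed}) are $O(1)$ for $j=0$.

We argue by induction on $j$, for all intervals at once. Let $1\le j\le p$ and suppose that the estimates hold at the levels $0,\dots,j-1$. Write $S=[t_*,t_*+\tau]$ and $\kappa=\kappa_S$, and note that $\tau\le T\kappa$.

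\medskip
{\sl Step 1. The spinor.} By (\ref{JD}),
\begin{equation}\label{duhJ}
\Psi(t)=e^{-i(t-t_*)J/\eps^2}\Psi(t_*)-i\int_{t_*}^te^{-i(t-s)J/\eps^2}(D\Psi+F)(s)\,ds .
\end{equation}
By the induction hypothesis there is $g\in\cV^3_{j-1}\otimes H^{k_j,\nu_j}$ with $\|D\Psi+F-g\|_{k_j,\nu_j}\lesssim\kappa^{j-1}$ on $S$. Replacing $D\Psi+F$ by $g$ changes (\ref{duhJ}) by $O(\tau\kappa^{j-1})$. The resulting function contains only the harmonics $\pm1$ and those of $g$, so $|l|\le2j-1$. Its amplitudes are polynomials of degree less than $j$. It therefore lies in $\cV_j^1\otimes H^{k_j,\nu_j}$, which proves (\ref{Ea}).

\medskip
{\sl Step 2. The source.} Suppose that $f_b$ and $g_b$ have time dependence in $\cV_b^a$ and $\cV_b^{a'}$, respectively, for $0\le b\le j$; in particular $f_0=0$. For any bilinear or sesquilinear product,
\begin{equation}\label{tele}
fg-\sum_{b=0}^{j-1}(f_{b+1}-f_b)\,g_{j-b}=(f-f_j)\,g+\sum_{b=0}^{j-1}(f_{b+1}-f_b)(g-g_{j-b}).
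\end{equation}
The sum on the left has time dependence in $\cV_j^{a+a'}$. Indeed, each term has degree at most $b+(j-b-1)$, and harmonics $|l|\le(a+2b)+(a'+2(j-b-1))$.

Apply (\ref{tele}) to $Q(\Psi,\Psi)$, with $f_b=g_b$ the approximations of $\Psi$ given by (\ref{Ea}). On $S$,
\[
\|f_{b+1}-f_b\|_{k_j,\nu_{b+1}}\lesssim\kappa^b,\qquad\|\Psi-g_{j-b}\|_{k_j,\nu_{j-b}}\lesssim\tau\kappa^{j-b-1}.
\]
We have $\nu_{b+1}+\nu_{j-b}=\nu_0+\nu_{j+1}\ge\nu_0$. By (\ref{prod}) and (A), every term on the right of (\ref{tele}) is $O(\tau\kappa^{j-1})$ in $H^{k_j,\nu_0}$. Since $\Delta G_0$ is constant in time, (\ref{Eb}) follows.

\medskip
{\sl Step 3. The field.} If $\kappa\ge1/2$, then (\ref{Ec}) follows from (\ref{level0}). So assume $\kappa<1/2$, which gives $\tau/t_*\le2\kappa$. By Taylor's formula, any $f$ with
\begin{equation}\label{smooth}
\sup_{t\in S}\|\partial_t^jf(t)\|_{k_j,-j-3}\lesssim t_*^{-j}
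\end{equation}
is within $O(\kappa^j)$ of a polynomial of degree less than $j$. The function $\Gamma$ satisfies (\ref{smooth}) by (B). So does $W(t/\eps)G_1$, because (\ref{decay}) bounds its $j$-th derivative by a multiple of $\eps^{-j}\la t/\eps\ra^{-j-2}\le t^{-j}$.

It remains to treat $\int_0^t\mathcal K(u)q(t-u)\,du$, where $\mathcal K(u)=\eps^{-1}W(u/\eps)$. Fix a smooth function $\zeta$ with $\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$, and put $\widetilde{\mathcal K}(u)=(1-\zeta(u/t_*))\mathcal K(u)$. For $t\in S$ the integral is the sum of
\[
U_{\rm new}(t)=\int_0^{t_*/2}\zeta(u/t_*)\mathcal K(u)\,q(t-u)\,du\qquad\hbox{and}\qquad
U_{\rm old}(t)=\int_0^t\widetilde{\mathcal K}(t-s)\,q(s)\,ds .
\]

For $0\le u\le t_*/2$, the interval $S-u$ lies in $[0,T]$ and $\kappa_{S-u}\le2\kappa$. The functional $E_j^2(\,\cdot\,;S)_{k,\nu}$ is a continuous seminorm on $C(S;H^{k,\nu})$, and $\cV_j^2$ is translation invariant. Minkowski's inequality, (\ref{decay}) with $\nu=3$, and (\ref{Eb}) give
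\[
E_j^2(U_{\rm new};S)_{k_j,-3}\lesssim\int_0^{t_*/2}\frac1\eps\la u/\eps\ra^{-2}E_j^2(q;S-u)_{k_j,3}\,du\lesssim\kappa^j .
\]

The kernel $\widetilde{\mathcal K}$ vanishes near $u=0$, so $\partial_t^jU_{\rm old}(t)=\int_0^t\widetilde{\mathcal K}^{(j)}(t-s)q(s)\,ds$. No derivative falls on the oscillating source. By Leibniz' rule, $\widetilde{\mathcal K}^{(j)}(u)$ is a sum over $0\le b\le j$ of bounded multiples of
\[
t_*^{b-j}\eps^{-1-b}W^{(b)}(u/\eps),
\]
each supported in $u\ge t_*/4$. There $\eps^{-1}\le4r/t_*$, where $r=u/\eps$. Estimate (\ref{decay}) with $\nu=j+3$ now gives
\[
\|\partial_t^jU_{\rm old}(t)\|_{k_j,-j-3}\lesssim t_*^{-j}\sum_{b=0}^j\int_0^\infty r^b\la r\ra^{-j-2}dr\ \sup_s\|q(s)\|_{k_j+j,\,j+3}\lesssim t_*^{-j},
\]
since $k_j+j\le k_0$ and $j+3\le\nu_0$. Thus $U_{\rm old}$ satisfies (\ref{smooth}), and (\ref{Ec}) is proved.

\medskip
{\sl Step 4. The interaction.} Apply (\ref{tele}) to $f=\Gamma+U$ and $g=\Psi$, with the approximations given by (\ref{Ec}) and (\ref{Ea}). Then
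\[
\|f_{b+1}-f_b\|_{k_j,-b-4}\lesssim\kappa^b,\qquad\|g-g_{j-b}\|_{k_j,\nu_{j-b}}\lesssim\kappa^{j-b},\qquad\|f-f_j\|_{k_j,-j-3}\lesssim\kappa^j .
\]
The products on the right of (\ref{tele}) have the weights $\nu_{j-b}-b-4$ and $\nu_0-j-3$. Both are at least $\nu_{j+1}$. This proves (\ref{Ed}) and completes the induction. \hfill$\Box$

\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\begin{center}
{\bf Appendix C}. Proof of Theorem \ref{thm:main} for the graded EWI method
\end{center}

Write $\|\cdot\|=\|\cdot\|_{2,0,\Omega}$ and $\delta=N^{-p}+h^m+L^{-\mu}$. On periodic functions, $e^{-itH}$ is an isometry and $P_M$ is a contraction in this norm. We take $c_*\le1$, so that $h\le1$ and $L^3h^m\le1$. The constants below do not depend on $c_*$ or $L_*$, which are fixed in Step 4.

\medskip
{\sl Step 1. Consistency.} For periodic $f$ and $k\ge2$, the standard Fourier estimates \cite{CHQZ} give
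\[
\|f-P_Mf\|+\|f-I_Mf\|\lesssim h^{k-2}\|f\|_{H^k(\Omega)} .
\]
The constant is independent of $L$, because the corresponding seminorm estimates are scale invariant. Set $\Phi=P_M\cP\Psi$. With (A), (B), (\ref{level0}) and (\ref{per}) we obtain
\begin{equation}\label{c1}
\|\Phi(t)-\Psi(t)\|+\|\Psi^0-\Phi(0)\|+\|\cP F(t)-F(t)\|+\|\cP Q(\Psi(t))-Q(\Psi(t))\|_{2,3,\Omega}\lesssim\delta .
\end{equation}
For $f=G_1$ and $f=\Delta G_0$, and for $\Gamma$, we obtain in the same way
\begin{equation}\label{c2}
\|\cI f-\cP f\|_{2,3,\Omega}\lesssim L^3(h^{2m}+L^{-\nu_0})\lesssim\delta,\qquad
\|\cI\Gamma(t)-\chi_L\Gamma(t)\|\lesssim L^{3/2}h^{2m}\lesssim\delta .
\end{equation}
By Lemma \ref{lem:nodes}, the interpolation error on $S_n$ is at most $1+\Lambda$ times the distance from $\cV$. Hence (\ref{Eb}), (\ref{Ed}) and (\ref{mesh}) give, for $s\in S_n$,
\begin{equation}\label{c3}
\Bigl\|q(s)-\sum_j\ell_j(s)q(c_j)\Bigr\|_{2,3}\lesssim N^{-p},\qquad
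\tau_n\Bigl\|F(s)-\sum_j\ell_j(s)F(c_j)\Bigr\|_{2,2}\lesssim N^{-p-1}.
\end{equation}
Periodizing and projecting the Dirac equation in (\ref{ret}) gives
\begin{equation}\label{c4}
\Phi(t)=e^{-i(t-t_n)H}\Phi(t_n)-i\int_{t_n}^te^{-i(t-s)H}P_M\cP F(s)\,ds .
\end{equation}

Define the errors
\[
a_n=\|\Psi^n-\Phi(t_n)\|,\qquad e_n^k=\max_j\|v_j^k-\Psi(c_j)\|,\qquad\bar e_n=\max_{n'<n}e_{n'}^{p-1},\quad\bar e_0=0,
\]
where $v^k$ and $c_j$ belong to step $n$. In Steps 2 and 3 we fix $n$ and $k$, put $v=v^k$ and $\epsilon_\star=\bar e_n+e_n^k+\delta$, and suppose that
\begin{equation}\label{small}
\bar e_n\le L^{-3},\qquad e_n^k\le L^{-3}.
\end{equation}
By (A) and $\la x\ra\le2L$, this implies $\|v_j\|_{2,3,\Omega}\lesssim1$. The same holds for the final stage values of all earlier steps.

\medskip
{\sl Step 2. The source and the field.} With $w_j=v_j-\Psi(c_j)$ we have $Q(v_j)-Q(\Psi(c_j))=Q(w_j,v_j)+Q(\Psi(c_j),w_j)$. By (\ref{prod}) this is $O(e_n^k)$ in the weighted norm $\|\cdot\|_{2,3,\Omega}$, although the error $w_j$ is measured without weight. On $S_n$,
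\[
q^v-\cP q=\sum_j\ell_j\bigl[Q(v_j)-\cP Q(\Psi(c_j))\bigr]+(\cI-\cP)\Delta G_0+\cP\Bigl[\sum_j\ell_jq(c_j)-q\Bigr],
\]
and the same identity holds on the earlier steps. Lemma \ref{lem:nodes}, (\ref{per}) and (\ref{c1})--(\ref{c3}) yield
\begin{equation}\label{c5}
\sup_{0\le s\le t_{n+1}}\|q^v(s)-\cP q(s)\|_{2,3,\Omega}\lesssim\epsilon_\star .
\end{equation}
By (\ref{w1}) and (\ref{c2}), for $t\le t_{n+1}$ and $b=0,1$,
\begin{equation}\label{c6}
\|\cR_b[\cI G_1,q^v](t)-U_b^L(t)\|_{2-b,-3,\Omega}\lesssim\epsilon_\star .
\end{equation}

{\sl Step 3. The spinor.} Let $U^v=\cR_0[\cI G_1,q^v]$. At time $c_j$ we write, on $\Omega$,
\begin{align*}
U^vv_j-U\Psi&=(U^v-U_0^L)v_j+U_0^Lw_j+(U_0^L-U)\Psi,\\
(\cI\Gamma)v_j-\Gamma\Psi&=(\cI\Gamma-\chi_L\Gamma)v_j+\chi_L\Gamma w_j+(\chi_L-1)\Gamma\Psi .
\end{align*}
In the first line, the first term is $O(\epsilon_\star)$ by (\ref{c6}), (\ref{prod}) and the weighted bound on $v_j$. The second is $O(e_n^k)$ and the third is $O(L^{-\mu})$, by (\ref{w2}) and (A). The terms of the second line are $O(\delta)$, $O(e_n^k)$ and $O(L^{-\nu_0})$, by (\ref{c2}), (B) and (A). We replace $F$ by $\cP F$ using (\ref{c1}) and apply $P_M$. This gives
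\begin{equation}\label{c7}
\|F_j^v-P_M\cP F(c_j)\|\lesssim\epsilon_\star .
\end{equation}
Subtract (\ref{c4}) from (\ref{s3}), and use (\ref{c7}), (\ref{c3}), (\ref{per}), Lemma \ref{lem:nodes} and $\tau_n\lesssim1/N$. The result is
\begin{equation}\label{c8}
\sup_{t\in S_n}\|\Psi^v(t)-\Phi(t)\|\le a_n+\frac{C_1}N(\bar e_n+e_n^k+\delta).
\end{equation}

{\sl Step 4. Induction.} By (\ref{c4}) and (\ref{level0}), $\|v_j^0-\Phi(c_j)\|\le a_n+O(1/N)$. Enlarge $C_1\ge1$ so that, by (\ref{c1}) and (\ref{c8}),
\begin{align}
e_n^0&\le a_n+C_1\delta+C_1/N,\label{r1}\\
e_n^{k+1}&\le a_n+C_1\delta+\frac{C_1}N(\bar e_n+e_n^k+\delta),\qquad0\le k\le p-2,\label{r2}\\
a_{n+1}&\le a_n+\frac{C_1}N(\bar e_n+e_n^{p-1}+\delta).\label{r3}
\end{align}
The last two inequalities hold whenever the errors on their right sides satisfy (\ref{small}). Put
\[
z_n=\delta+\max_{n'\le n}a_{n'},\qquad C_2=10C_1^p,\qquad C_3=C_1(2C_2+1).
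\]
We have $z_0\lesssim\delta$, and (\ref{cond}) gives $L^3(\delta+1/N)\le2c_*+L_*^{3-\mu}$. So we can fix $c_*$ small and $L_*$ large such that
\begin{equation}\label{fix}
N\ge4C_1,\qquad C_2e^{C_3}z_0+C_1/N\le L^{-3}.
\end{equation}

We prove by induction on $n\le N$ that
\begin{equation}\label{ind}
\bar e_n\le C_2z_n,\qquad z_n\le(1+C_3/N)^nz_0 .
\end{equation}
This is clear for $n=0$. Assume it for some $n<N$. We first show that
\begin{equation}\label{inner}
e_n^k\le\tfrac12C_2z_n+(C_1/N)^{k+1},\qquad0\le k\le p-1 .
\end{equation}
For $k=0$ this follows from (\ref{r1}). If it holds for some $k$, then (\ref{small}) holds by (\ref{fix}) and (\ref{ind}). For $k\le p-2$, inequality (\ref{r2}) then gives
\[
e_n^{k+1}\le\bigl(C_1+\tfrac14+\tfrac38C_2\bigr)z_n+(C_1/N)^{k+2},
\]
and $C_1+\frac14\le\frac18C_2$. This proves (\ref{inner}). Since $N^{-p}\le z_n$, we get $e_n^{p-1}\le C_2z_n$. Now (\ref{r3}) gives $z_{n+1}\le(1+C_3/N)z_n$, and (\ref{ind}) holds for $n+1$.

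Thus $a_n$ and $\bar e_n$ are $O(\delta)$ for all $n\le N$. The estimate for $\Psi_h$ in (\ref{main}) follows from (\ref{c8}) and (\ref{c1}). The estimates for $G_h$ and $\dot G_h$ follow from (\ref{c6}) and (\ref{w2}). \hfill$\Box$

\medskip
{\sl Proof of (i) and (ii) in Section \ref{sec4}}: By (\ref{c5}), (\ref{per}) and (\ref{prod}), we have $|q_h-q|\lesssim\delta\la x\ra^{-3}$ on $\Omega$. Outside $\Omega$, $|q|\lesssim\la x\ra^{-\nu_0}\le L^{-\mu}\la x\ra^{-3}$. Lemma \ref{lem:decay}(ii) gives (i).

For (ii), put $F_h=\sum_j\ell_jF_j^v$ with $v=v^{p-1}$. Before rescaling, the mass changes during step $n$ by $2\,{\rm Im}\int_{S_n}\int_\Omega(\Psi^v)^*F_h\,dx\,dt$. Within the induction above, $\|\Psi^v-\Psi\|\lesssim z_n\le1$ and $\int_{S_n}\|F_h-F\|\,dt\lesssim z_n/N$. Since $\Psi^*F$ is real, the change of mass is $O(z_n/N)$. The rescaling therefore moves $\Psi^{n+1}$ by $O(z_n/N)$ in $H^2(\Omega)$, which only enlarges $C_3$. \hfill$\Box$

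\begin{thebibliography}{99}

\bibitem{BCJT} W. Bao, Y. Cai, X. Jia, Q. Tang, Numerical methods and comparison for the Dirac equation in the nonrelativistic limit regime, J. Sci. Comput. 71 (2017) 1094--1134; arXiv:1504.02881.

\bibitem{MTI} W. Bao, Y. Cai, X. Jia, Q. Tang, A uniformly accurate multiscale time integrator pseudospectral method for the Dirac equation in the nonrelativistic limit regime, SIAM J. Numer. Anal. 54 (2016) 1785--1812.

\bibitem{BCY} W. Bao, Y. Cai, J. Yin, Super-resolution of time-splitting methods for the Dirac equation in the nonrelativistic regime, Math. Comp. 89 (2020) 2141--2173.

\bibitem{BL} W. Bao, X.-G. Li, An efficient and stable numerical method for the Maxwell--Dirac system, J. Comput. Phys. 199 (2004) 663--687.

\bibitem{BS} W. Bao, C. Su, Uniform error bounds of a finite difference method for the Zakharov system in the subsonic limit regime via an asymptotic consistent formulation, arXiv:1604.04685.

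\bibitem{BFS} S. Baumstark, E. Faou, K. Schratz, Uniformly accurate exponential-type integrators for Klein--Gordon equations with asymptotic convergence to the classical NLS splitting, Math. Comp. 87 (2018) 1227--1254.

\bibitem{BMS} P. Bechouche, N. J. Mauser, S. Selberg, On the asymptotic analysis of the Dirac--Maxwell system in the nonrelativistic limit, J. Hyperbolic Differ. Equ. 2 (2005) 129--182.

\bibitem{Br} H. Brunner, Collocation Methods for Volterra Integral and Related Functional Differential Equations, Cambridge University Press, 2004.

\bibitem{CW} Y. Cai, Y. Wang, Uniformly accurate nested Picard iterative integrators for the Dirac equation in the nonrelativistic limit regime, SIAM J. Numer. Anal. 57 (2019) 1602--1624.

\bibitem{CHQZ} C. Canuto, M. Y. Hussaini, A. Quarteroni, T. A. Zang, Spectral Methods: Fundamentals in Single Domains, Springer, 2006.

\bibitem{CLMV} P. Chartier, M. Lemou, F. M\'ehats, G. Vilmart, A new class of uniformly accurate numerical schemes for highly oscillatory evolution equations, Found. Comput. Math. 20 (2020) 1--33.

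\bibitem{HO} M. Hochbruck, A. Ostermann, Exponential integrators, Acta Numer. 19 (2010) 209--286.

\bibitem{HJMSZ} Z. Huang, S. Jin, P. A. Markowich, C. Sparber, C. Zheng, A time-splitting spectral scheme for the Maxwell--Dirac system, J. Comput. Phys. 208 (2005) 761--789.

\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998) 955--980.

\bibitem{Kr} P. Kr\"amer, Numerical Integrators for Maxwell--Klein--Gordon and Maxwell--Dirac Systems in Highly to Slowly Oscillatory Regimes, Dissertation, Karlsruhe Institute of Technology, 2017.

\bibitem{KS} P. Kr\"amer, K. Schratz, Efficient time integration of the Maxwell--Klein--Gordon equation in the non-relativistic limit regime, J. Comput. Appl. Math. 316 (2017) 247--259.

\bibitem{LMZ} M. Lemou, F. M\'ehats, X. Zhao, Uniformly accurate numerical schemes for the nonlinear Dirac equation in the nonrelativistic limit regime, Commun. Math. Sci. 15 (2017) 1107--1128.

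\bibitem{MN} N. Masmoudi, K. Nakanishi, Nonrelativistic limit from Maxwell--Klein--Gordon and Maxwell--Dirac to Poisson--Schr\"odinger, Int. Math. Res. Not. 2003, no. 13, 697--734.

\bibitem{MV} W. L. Miranker, M. van Veldhuizen, The method of envelopes, Math. Comp. 32 (1978) 453--496.

\bibitem{MO} H. Mohamad, M. Oliver, High-order uniformly accurate time integrators for semilinear wave equations of Klein--Gordon type in the non-relativistic limit, arXiv:2008.05227.

\bibitem{RTT} V. S. Ryaben'kii, S. V. Tsynkov, V. I. Turchaninov, Global discrete artificial boundary conditions for time-dependent wave propagation, J. Comput. Phys. 174 (2001) 712--758.

\bibitem{SZ} C. Su, X. Zhao, A uniformly and optimally accurate method for the Klein--Gordon--Zakharov system in simultaneous high-plasma-frequency and subsonic limit regime, arXiv:1904.04538.

\bibitem{WLW} L. Wang, J. Li, B. Wang, High-order uniformly accurate fully discrete schemes with long time near-conservations for two nonlinear coupled dispersive models in the nonrelativistic regime, arXiv:2610.16044.

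\end{thebibliography}
\end{document}
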